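\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of Taliaferro's Existence Criteria\\
for Nonlinear Fractional Parabolic Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Taliaferro's theorem that determines the
positive $\lambda$ and $\alpha$ for which
\[
\begin{cases}
(\partial_t-\Delta)^\alpha u\ge u^\lambda&\text{in }\R^n\times\R,\\
u=0&\text{in }\R^n\times(-\infty,0)
\end{cases}
\]
has a nontrivial nonnegative solution. The proof uses only the
convolution law of the fractional heat kernels and Jensen's inequality.
All orders $\alpha$ are treated at once, and the critical exponent needs
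no separate argument. We also reprove his companion theorem on
$C_1u^\lambda\le(\partial_t-\Delta)^\alpha u\le C_2u^\lambda$ and settle
the borderline case which that theorem excludes.
\end{abstract}

\section{Introduction}\label{sec1}

Let $n\ge1$ and $\lambda,\alpha>0$. This paper concerns nonnegative
solutions $u(x,t)$ of the \emph{super problem}
\begin{equation}\label{sup}
\begin{cases}
(\partial_t-\Delta)^\alpha u\ge u^\lambda&\text{in }\R^n\times\R,\\
u=0&\text{in }\R^n\times(-\infty,0),
\end{cases}
\end{equation}
and, for constants $0<C_1<C_2$, of the \emph{approximate problem}
\begin{equation}\label{app}
\begin{cases}
C_1u^\lambda\le(\partial_t-\Delta)^\alpha u\le C_2u^\lambda
 &\text{in }\R^n\times\R,\\
u=0&\text{in }\R^n\times(-\infty,0).
\end{cases}
\end{equation}
Both problems, and their names, come from Taliaferro \cite{T2}, whose main
theorem says exactly when \eqref{sup} has a nontrivial solution. Our aim
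is a simpler proof of that theorem. We treat \eqref{app} as well.

We use the operator introduced in \cite{T1}. For $t>0$ let
\[
G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)},\qquad
\Phi_\alpha(x,t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)}\,G_t(x),
\]
and let $\Phi_\alpha(x,t)=0$ for $t\le0$. Put
\[
J_\alpha f(x,t)=\int_{-\infty}^t\int_{\R^n}
\Phi_\alpha(x-\xi,t-\tau)f(\xi,\tau)\,d\xi\,d\tau .
\]
Let $X^p$ consist of the functions on $\R^n\times\R$ which belong to
$L^p(\R^n\times(-\infty,T))$ for every real $T$. If
\begin{equation}\label{ap}
\Bigl(p>1\text{ and }0<\alpha<\frac{n+2}{2p}\Bigr)\quad\text{or}\quad
\Bigl(p=1\text{ and }0<\alpha\le\frac{n+2}{2}\Bigr),
\end{equation}
then $J_\alpha$ maps $X^p$ injectively into
$L^p_{\rm loc}(\R^n\times\R)$ \cite[Theorems 2.2 and 2.3]{T1}, and
$(\partial_t-\Delta)^\alpha$ means its inverse, defined on
$Y^p_\alpha:=J_\alpha(X^p)$. We need this fact only to give
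\eqref{sup} and \eqref{app} a meaning. The relations in these problems are
understood almost everywhere, and a function is \emph{nontrivial} if it
does not vanish almost everywhere.

For $\alpha=1$, nonexistence goes back to Fujita \cite{F}; for the critical
exponent see Hayakawa \cite{H}, Weissler \cite{W} and
\cite[Section 18]{QS}. Since \cite{T2} appeared, the \emph{equation}
$(\partial_t-\Delta)^\alpha u=u^\lambda$ has been studied for
$0<\alpha<1$. Ferreira and de Pablo \cite{FP} found that its Fujita
exponent is the critical exponent of \cite{T2}. Their blow-up proof uses an
extension to one more space variable, a comparison principle and Kaplan's
method. Guo, Ouyang and Xie \cite{GOX} proved a Liouville theorem for its
entire classical solutions below the Sobolev exponent. These results do not
cover \eqref{sup} in the class $Y^p_\alpha$, and the proof in \cite{T2} is
the only earlier proof of the full theorem that we know of.

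\section{Statement and relevance of results}\label{sec2}

Given $p\ge1$, we split the quadrant $\lambda,\alpha>0$ into the five sets
used in \cite{T2}:
\begin{align*}
A&=\{\lambda<1\},\qquad B=\{\lambda=1\},\\
C&=\Bigl\{\lambda>1,\ \alpha\ge\tfrac{n+2}{2}\bigl(1-\tfrac1\lambda\bigr)\Bigr\},\\
D&=\Bigl\{\lambda>1,\ \tfrac{n+2}{2p}\bigl(1-\tfrac1\lambda\bigr)\le\alpha
 <\tfrac{n+2}{2}\bigl(1-\tfrac1\lambda\bigr)\Bigr\},\\
E&=\Bigl\{\lambda>1,\ \alpha<\tfrac{n+2}{2p}\bigl(1-\tfrac1\lambda\bigr)\Bigr\}.
\end{align*}
Whenever $\lambda>1$ we write
\begin{equation}\label{k}
k=\frac{\alpha\lambda}{\lambda-1}\quad\text{and}\quad
\delta=\frac{n+2}{2}-k,\qquad\text{so that}\quad k=\frac k\lambda+\alpha .
\end{equation}
Then $C$ is the set where $\delta\le0$, $D\cup E$ is the set where
$\delta>0$, and $E$ is the set where $kp<(n+2)/2$.

\subsection{The super problem}

The main theorem is the following.

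\begin{thm}[{\cite[Theorem 2.1]{T2}}]\label{main}
Let $\lambda>0$ and assume \eqref{ap}. A nontrivial nonnegative
$u\in Y^p_\alpha$ satisfying \eqref{sup} exists if and only if
$(\lambda,\alpha)\in B\cup D\cup E$.
\end{thm}

Existence is shown by explicit examples, and we keep those of \cite{T2}.
The work lies in nonexistence for $C$ and $A$.

For $C$, the proof in \cite{T2} rounds $\alpha$ up to an integer $m$ and
derives a distributional inequality for $(\partial_t-\Delta)^m$. It then
applies a cutoff estimate from \cite{QS} $m$ times by induction
\cite[Lemmas 2.1, 4.3 and 4.4]{T2}. We do not differentiate at all. With
$f=(\partial_t-\Delta)^\alpha u$, the choice of $k$ in \eqref{k} gives
\[
J_{k+1}f=J_{k/\lambda+1}u\le J_{k/\lambda+1}\bigl(f^{1/\lambda}\bigr),
\]
and Jensen's inequality bounds the right side in terms of
$(J_{k+1}f)^{1/\lambda}$. This forces $f$ to be integrable, whereas
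$u^\lambda$ is not.

Averaging against the backward heat kernel and applying Jensen's inequality
is Fujita's idea \cite{F}. Playing an $L^1$ bound against a Gaussian lower
bound is Weissler's \cite{W}, and is also used in \cite{FP}. Baras and
Pierre \cite{BP} tested integral inequalities by duality, and powers of
$T-t$ are customary test functions for fractional time derivatives (see for
instance \cite{FK}). What we add is that, with the single kernel
$\Phi_{k+1}$, the estimate closes in one step for every $\alpha$.

For $A$, the proof in \cite{T2} localizes to paraboloids and iterates
there, using a heat kernel estimate from \cite{T1}. A second iteration then
yields the sharp lower bound. We reach the sharp bound directly. Improving
a Gaussian lower bound repeatedly is the idea of Aguirre and Escobedo
\cite{AE} for $\alpha=1$. We write the Gaussian as the exponential of a
caloric polynomial, and Jensen's inequality then leaves no constants to
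keep track of.

\subsection{The approximate problem}

For $\lambda>1$ let $w(x,t)=0$ when $t\le0$, and
\begin{equation}\label{w}
w(x,t)=t^{-\frac{\alpha}{\lambda-1}}e^{-|x|^2/(4t)}
\Bigl(1+\frac{|x|^2}{t}\Bigr)^{-\delta}\quad\text{when }t>0 .
\end{equation}
We write $g\asymp h$ if each of the nonnegative functions $g$ and $h$ is at
most a constant multiple of the other.

\begin{thm}\label{second}
Let $\lambda>0$ and assume \eqref{ap}. A nontrivial nonnegative
$u\in Y^p_\alpha$ satisfying \eqref{app} for some $C_1,C_2$ exists if and
only if $(\lambda,\alpha)\in E$. When $(\lambda,\alpha)\in E$ one can take
$u=J_\alpha(w^\lambda)$, and then $u\asymp w$.
\end{thm}

This is \cite[Theorem 2.2]{T2}, except that for $p>1$ the curve
\begin{equation}\label{curve}
\alpha=\frac{n+2}{2p}\Bigl(1-\frac1\lambda\Bigr),\qquad\lambda>1,
\end{equation}
is left open there.

\begin{rem}
The statement of \cite[Theorem 2.2]{T2} names $w$ itself as the solution,
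but the solution constructed there \cite[Theorem 3.2]{T2} is
$J_\alpha(w^\lambda)$, as above. The distinction is needed. When
$\alpha=1$, the quotient $t(\partial_t-\Delta)w/w$ is a rational function
of $|x|^2/t$, while $tw^{\lambda-1}$ is positive and decays exponentially
in $|x|^2/t$. So $w$ does not satisfy \eqref{app}.
\end{rem}

\section{$J_\alpha$ version of results}\label{sec3}

As in \cite{T2}, we take $f=(\partial_t-\Delta)^\alpha u$ as the unknown.
It is nonnegative in both problems. Since $\Phi_\alpha>0$ for $t>0$, a
nonnegative $f$ vanishes almost everywhere before a given time exactly when
$J_\alpha f$ does. Thus \eqref{sup} and \eqref{app} become
\begin{equation}\label{Jsup}
f\ge(J_\alpha f)^\lambda\ \text{ in }\R^n\times\R,\qquad
f=0\ \text{ for }t<0,
\end{equation}
and
\begin{equation}\label{Japp}
C_1(J_\alpha f)^\lambda\le f\le C_2(J_\alpha f)^\lambda
\ \text{ in }\R^n\times\R,\qquad f=0\ \text{ for }t<0,
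\end{equation}
and nontrivial solutions correspond to nontrivial solutions. For measurable
$f\ge0$, the function $J_\alpha f$ is defined at every point, with values
in $[0,\infty]$, so \eqref{ap} can now be dropped. Theorems \ref{main} and
\ref{second} are therefore special cases of the next two theorems.

\begin{thm}\label{Jmain}
Let $\lambda,\alpha>0$ and $1\le p<\infty$. A nontrivial nonnegative
$f\in X^p$ satisfying \eqref{Jsup} exists if and only if
$(\lambda,\alpha)\in B\cup D\cup E$.
\end{thm}

\begin{thm}\label{Jsecond}
Let $\lambda,\alpha>0$ and $1\le p<\infty$. A nontrivial nonnegative
$f\in X^p$ satisfying \eqref{Japp} for some $C_1,C_2$ exists if and only if
$(\lambda,\alpha)\in E$. When $(\lambda,\alpha)\in E$ one can take
$f=w^\lambda$, and then $J_\alpha f\asymp w$.
\end{thm}

\section{Preliminary results}\label{sec4}

Let $S_T=\R^n\times(0,T)$. The letters $c$ and $K$ denote positive
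constants which may change from line to line and do not depend on $x$, $t$
or $T$. We use the Gaussian identities
\begin{equation}\label{gauss}
\int_{\R^n}G_t\,dx=1,\qquad G_s*G_t=G_{s+t},\qquad
\int_{\R^n}G_t(x-\xi)|\xi|^2\,d\xi=|x|^2+2nt,
\end{equation}
and Euler's integral
\begin{equation}\label{beta}
\int_0^t\frac{(t-\tau)^{\alpha-1}}{\Gamma(\alpha)}\,
\frac{\tau^{\beta-1}}{\Gamma(\beta)}\,d\tau
=\frac{t^{\alpha+\beta-1}}{\Gamma(\alpha+\beta)},\qquad\alpha,\beta>0 .
\end{equation}
Integrating first in space and then in time, we get the well-known law
\begin{equation}\label{semi}
J_\alpha\Phi_\beta=\Phi_{\alpha+\beta},\qquad\text{and hence}\qquad
J_\beta J_\alpha f=J_{\alpha+\beta}f .
\end{equation}
By Tonelli's theorem the second identity holds at every point, for every
measurable $f\ge0$. Only one lemma is needed.

\begin{lem}\label{lower}
If $f\ge0$ is measurable and is nontrivial on $S_{t_0}$, then
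\[
J_\alpha f(x,t)\ge c\,t^{\alpha-1-n/2}e^{-K|x|^2/t}
\quad\text{for }x\in\R^n,\ t\ge t_0 .
\]
\end{lem}

\begin{proof}
Choose $R>0$ and $\theta\in(0,1)$ so that $f$ has positive integral over
the set where $|\xi|<R$ and $0<\tau<(1-\theta)t_0$. On this set we have,
for $t\ge t_0$,
\[
\theta t\le t-\tau\le t\qquad\text{and}\qquad
\frac{|x-\xi|^2}{4(t-\tau)}\le\frac{|x|^2}{2\theta t}+\frac{R^2}{2\theta t_0}.
\]
Restricting the integral $J_\alpha f(x,t)$ to this set gives the result.
\end{proof}

\section{Proofs of Theorems \ref{Jmain} and \ref{Jsecond}}\label{sec5}

Throughout, $1\le p<\infty$. Theorem \ref{Jmain} follows from Theorems
\ref{thmA}--\ref{thmDE}, which treat $A$, $B$, $C$ and $D\cup E$ in turn.

\begin{thm}\label{thmA}
Let $(\lambda,\alpha)\in A$, and put
\[
\gamma=\frac{\alpha}{1-\lambda},\qquad
U(t)=\Bigl(\frac{\Gamma(\lambda\gamma+1)}{\Gamma(\gamma+1)}\Bigr)^{\frac1{1-\lambda}}t^\gamma .
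\]
If a measurable $f\ge0$ satisfies \eqref{Jsup} and is nontrivial on
$S_{t_0}$, then
\[
J_\alpha f(x,t_0+t)\ge U(t)\quad\text{for }x\in\R^n,\ t>0 .
\]
In particular $f\notin X^p$.
\end{thm}

\begin{proof}
Let $v(x,t)=J_\alpha f(x,t_0+t)$ and $h(x,t)=1+|x|^2+2nt$, and fix $T>0$.
By Lemma \ref{lower},
\begin{equation}\label{Ab}
v\ge Ue^{-bh}\quad\text{in }S_T
\end{equation}
for some large $b$. By \eqref{gauss}, the mean of $h(\xi,\tau)$ with
respect to the probability measure $G_{t-\tau}(x-\xi)\,d\xi$ is $h(x,t)$.
Hence \eqref{Jsup}, \eqref{Ab} and Jensen's inequality give, for
$(x,t)\in S_T$,
\begin{align*}
v(x,t)&\ge\int_0^t\frac{(t-\tau)^{\alpha-1}}{\Gamma(\alpha)}\,U(\tau)^\lambda
 \int_{\R^n}G_{t-\tau}(x-\xi)e^{-\lambda bh(\xi,\tau)}\,d\xi\,d\tau\\
&\ge e^{-\lambda bh(x,t)}\int_0^t
 \frac{(t-\tau)^{\alpha-1}}{\Gamma(\alpha)}\,U(\tau)^\lambda\,d\tau
 =U(t)e^{-\lambda bh(x,t)} .
\end{align*}
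The last equality is \eqref{beta}, because $\alpha+\lambda\gamma=\gamma$.
So in \eqref{Ab} we may replace $b$ by $\lambda b$, and therefore by
$\lambda^jb$ for every $j$. As $\lambda^j\to0$ and $T$ is arbitrary,
$v\ge U$. Finally, the bound $f(x,t_0+t)\ge U(t)^\lambda$ holds almost
everywhere for $t>0$ and does not depend on $x$, so $f\notin X^p$.
\end{proof}

\begin{thm}\label{thmB}
If $(\lambda,\alpha)\in B$, then the function $f$ equal to $e^tG_{t+1}(x)$
for $t>0$, and to $0$ otherwise, lies in $X^p$ and satisfies \eqref{Jsup}.
\end{thm}

\begin{proof}
On each $S_T$ the function $f$ is bounded and integrable, so $f\in X^p$.
For $t\le0$ we have $J_\alpha f=0$, and for $t>0$, by \eqref{gauss},
\[
J_\alpha f(x,t)=e^tG_{t+1}(x)\int_0^t
\frac{s^{\alpha-1}e^{-s}}{\Gamma(\alpha)}\,ds\le f(x,t).\qedhere
\]
\end{proof}

\begin{thm}\label{thmC}
If $(\lambda,\alpha)\in C$, then every nonnegative $f\in X^p$ satisfying
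\eqref{Jsup} vanishes almost everywhere.
\end{thm}

\begin{proof}
Here $\delta\le0$, that is, $k\ge(n+2)/2$. For $T>0$ let $\mu$ be the
probability measure $T^{-1}G_{T-t}(x)\,dx\,dt$ on $S_T$, and let
\[
I=\int_{S_T}(T-t)^kf\,d\mu .
\]
The weight $(T-t)^kG_{T-t}(x)$ is bounded and integrable on $S_T$, and
$f\in L^p(S_T)$, so $I<\infty$.

By \eqref{k} and \eqref{semi}, $J_{k+1}f=J_{k/\lambda+1}J_\alpha f$.
Evaluate this at $(0,T)$, and then use \eqref{Jsup} and Jensen's
inequality. With $L=\Gamma(k+1)/\Gamma(k/\lambda+1)$, we get
\[
I=L\int_{S_T}(T-t)^{k/\lambda}J_\alpha f\,d\mu
\le L\int_{S_T}\bigl((T-t)^kf\bigr)^{1/\lambda}d\mu\le L\,I^{1/\lambda}.
\]
Thus $I\le L^{\lambda/(\lambda-1)}$. Written out, this says
\[
\iint_{S_T}\Bigl(1-\frac tT\Bigr)^{k-n/2}e^{-\frac{|x|^2}{4(T-t)}}
f(x,t)\,dx\,dt\le K\,T^{\delta}.
\]
Let $T\to\infty$. Since $\delta\le0$, Fatou's lemma shows that
$f\in L^1(\R^n\times\R)$.

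If $f$ were nontrivial, Lemma \ref{lower} would give, for almost all large
$t$,
\[
\int_{\R^n}f(x,t)\,dx\ge\int_{\R^n}\bigl(J_\alpha f(x,t)\bigr)^\lambda dx
\ge c\,t^{\lambda(\alpha-1-n/2)+n/2}
=c\,t^{-1-(\lambda-1)\delta}\ge\frac ct .
\]
This contradicts $f\in L^1(\R^n\times\R)$.
\end{proof}

\begin{thm}\label{thmDE}
If $(\lambda,\alpha)\in D\cup E$ and $\varepsilon>0$ is small, then the
function $f$ equal to $\varepsilon\Phi_\delta(x,t+1)$ for $t>0$, and to $0$
otherwise, lies in $X^p$ and satisfies \eqref{Jsup}.
\end{thm}

\begin{proof}
Here $\delta>0$. Again $f$ is bounded and integrable on each $S_T$, and
$J_\alpha f=0$ for $t\le0$. For $t>0$, the functions $\Phi_\delta$ and
$\Phi_{\alpha+\delta}$ are constant multiples of $t^{-k}e^{-|x|^2/(4t)}$
and $t^{-k/\lambda}e^{-|x|^2/(4t)}$, so
$\Phi_{\alpha+\delta}^\lambda\le K\Phi_\delta$. By \eqref{semi},
\[
\bigl(J_\alpha f(x,t)\bigr)^\lambda
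\le\varepsilon^\lambda\Phi_{\alpha+\delta}(x,t+1)^\lambda
\le K\varepsilon^{\lambda-1}f(x,t)\quad\text{for }t>0,
\]
with $K$ independent of $\varepsilon$. It suffices to have
$K\varepsilon^{\lambda-1}\le1$.
\end{proof}

This proves Theorem \ref{Jmain}, and with it Theorem \ref{main}.

\medskip

We turn to Theorem \ref{Jsecond}. If $\lambda\ne1$ and $f$ satisfies
\eqref{Japp}, then $C_1^{1/(\lambda-1)}f$ satisfies \eqref{Jsup}. So
Theorem \ref{Jmain} rules out $A$ and $C$, and it remains to prove the two
theorems below. Off the curve \eqref{curve}, the first is contained in
\cite[Theorem 4.1]{T1}.

Recall Young's inequality $\|g*f\|_q\le\|g\|_r\|f\|_p$ on $\R^{n+1}$, where
$p,q,r\ge1$ and $1+1/q=1/r+1/p$. On the curve we need its weak form
\cite[Section 4.3]{LL}: if moreover $1<p,q,r<\infty$ and
$\sup_{s>0}s^r|\{|g|>s\}|<\infty$, then convolution with $g$ is bounded
from $L^p$ to $L^q$.

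\begin{thm}\label{thmBD}
Let $(\lambda,\alpha)\in B\cup D$. If a nonnegative $f\in X^p$ vanishes for
$t<0$ and satisfies $f\le C_2(J_\alpha f)^\lambda$, then $f=0$ almost
everywhere.
\end{thm}

\begin{proof}
Suppose not. After a translation in time, $f$ still vanishes for $t<0$ and
$N(T):=\|f\|_{L^p(S_T)}$ is positive for all $T>0$. Note that $N(T)\to0$ as
$T\to0$. Define $r\in[1,\infty)$ by
$1-\frac1r=\frac1p(1-\frac1\lambda)$. The values of $J_\alpha f$ on $S_T$
involve only the values of $\Phi_\alpha$ and $f$ on $S_T$, so
\begin{equation}\label{young}
N(T)\le C_2\|J_\alpha f\|_{L^{p\lambda}(S_T)}^\lambda
\le C_2\|\Phi_\alpha\|_{L^r(S_T)}^\lambda N(T)^\lambda .
\end{equation}
Off the curve \eqref{curve} we have $\alpha>\frac{n+2}{2}(1-\frac1r)$, and
hence
\[
\|\Phi_\alpha\|_{L^r(S_T)}^r=K\int_0^Tt^{r(\alpha-1-n/2)+n/2}\,dt\to0
\quad\text{as }T\to0 .
\]
Since $\lambda\ge1$, this contradicts \eqref{young}.

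On the curve we have $\lambda>1$, and also $p>1$ because $D$ is empty when
$p=1$. Moreover $r>1$ and $\alpha-1-n/2=-(n+2)/(2r)$. Therefore
$\Phi_\alpha(x,t)\le K(|x|^2+t)^{-(n+2)/(2r)}$ for $t>0$, which gives
$|\{\Phi_\alpha>s\}|\le Ks^{-r}$. Using the weak form of Young's inequality
in \eqref{young}, we get $N(T)\le KN(T)^\lambda$. This fails for small $T$.
\end{proof}

In the last proof, the upper bound by a Gaussian follows
\cite[Theorem 5.5]{T2}. A second Gaussian lets the same computation give
the lower bound.

\begin{thm}\label{thmE}
If $(\lambda,\alpha)\in E$, then $w^\lambda\in X^p$ and
$J_\alpha(w^\lambda)\asymp w$.
\end{thm}

\begin{proof}
For $t>0$ we have $\int_{\R^n}w^{\lambda p}\,dx=Kt^{n/2-kp}$. As
$kp<(n+2)/2$, it follows that $w^\lambda\in X^p$.

Both $w$ and $J_\alpha(w^\lambda)$ vanish for $t\le0$, so let $t>0$ and put
$\rho=|x|^2/(4t)$. For $0<\kappa<1$ let
\[
g_\kappa(x,t)=t^{\delta-1}G_{\kappa t}(x)
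=(4\pi\kappa)^{-n/2}t^{-k}e^{-\rho/\kappa},
\]
extended by zero to $t\le0$. Since
$w^\lambda=t^{-k}e^{-\lambda\rho}(1+4\rho)^{-\lambda\delta}$ and
$\delta>0$,
\[
c\,g_{1/(2\lambda)}\le w^\lambda\le K\,g_{1/\lambda}.
\]
So it is enough to show that $J_\alpha g_\kappa\asymp w$ for each fixed
$\kappa$. With $\sigma=1-\kappa$, \eqref{gauss} gives
\begin{equation}\label{E1}
J_\alpha g_\kappa(x,t)=\frac{t^{\alpha+\delta-1}}{\Gamma(\alpha)}
\int_0^1(1-s)^{\alpha-1}s^{\delta-1}G_{(1-\sigma s)t}(x)\,ds .
\end{equation}
For $0<s<1$ we have $\kappa\le1-\sigma s\le1$ and
$1+\sigma s\le(1-\sigma s)^{-1}\le1+\sigma s/\kappa$. Thus
\begin{equation}\label{E2}
e^{-\sigma\rho s/\kappa}G_t(x)\le G_{(1-\sigma s)t}(x)
\le\kappa^{-n/2}e^{-\sigma\rho s}G_t(x).
\end{equation}
Finally,
\begin{equation}\label{E3}
\int_0^1(1-s)^{\alpha-1}s^{\delta-1}e^{-bs}\,ds\asymp(1+b)^{-\delta}
\quad\text{for }b\ge0 .
\end{equation}
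Indeed, the integral is positive and continuous in $b$. As $b\to\infty$,
the part over $(\frac12,1)$ is $O(e^{-b/2})$, and the substitution $y=bs$
shows that the part over $(0,\frac12)$ is asymptotic to
$\Gamma(\delta)b^{-\delta}$. From \eqref{E1}--\eqref{E3} we obtain
\[
J_\alpha g_\kappa(x,t)\asymp t^{\alpha+\delta-1}G_t(x)(1+\rho)^{-\delta}
\asymp w(x,t),
\]
because $\alpha+\delta-1-n/2=-\alpha/(\lambda-1)$.
\end{proof}

\end{document}
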